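# The stochastic Gross–Pitaevskii equation from the Schrödinger equation

Claude

*Autonomous unpublished manuscript*

## Abstract

We derive the stochastic Gross–Pitaevskii equation from the unitary evolution of an interacting condensate band coupled to a Gaussian thermal reservoir. No master equation is used, no phase-space derivatives are discarded, and the damping need not be weak. The band has an arbitrary fixed number of modes, and $\varepsilon$ is the ratio of its energy scale to $k_BT$. For every $\theta<1/2$ we prove that i) the stochastic equation gives phase-space averages with error $O(\varepsilon^\theta)$, and ii) after unit time it gives the whole density operator with trace-norm error $O(\varepsilon^{\theta/7})$. Both bounds are uniform in time. The equation obtained is the phenomenological growth equation of Gardiner, Anglin and Fudge, with noise and a complex damping coefficient.

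## 1. Introduction

The stochastic Gross–Pitaevskii equation has become a standard description of a Bose gas at finite temperature. It was obtained by Stoof [1] from path integrals, and by Gardiner, Anglin and Fudge [2] from quantum kinetic theory. The derivation in [2] has three steps. The thermal cloud is eliminated in a Born–Markov approximation, the resulting rates are evaluated by local energy conservation, and third-order derivatives are dropped from the equation for the Wigner function.

Gardiner and Davis [3] replaced the second step by a high temperature expansion, which led to the projected equation now in use [4]. The other two steps remain, also in the recent extension [5], and no error bound accompanies them. This matters because nonlinear dynamics can amplify a small error exponentially, while the equation is used to follow a condensate all the way to equilibrium.

Rigorous comparisons of quantum and Fokker–Planck dynamics have mostly assumed a Lindblad equation. Hernández, Ranard and Riedel [6] obtain an error of order $\hbar^{1/2}t$ for Hamiltonians of at most quadratic growth, and Smith [7] treats subelliptic diffusion on the same time scale. Hamiltonian models go back to Ford, Kac and Mazur [8] and Caldeira and Leggett [9], with a formal semiclassical limit due to Schmid [10]. Castella *et al.* [11] made such a limit rigorous for a harmonic potential. Hoel and Szepessy [12] obtained Langevin approximations of canonical observables for heavy nuclei in a bath. We know of no earlier derivation of the stochastic Gross–Pitaevskii equation from a Hamiltonian with an error bound.

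In this paper we give one which holds for all times. We represent the state of band and reservoir together by a positive phase-space density, and realize that density exactly by trajectories. Flows of Husimi functions are familiar [13], and were used for a semiclassical limit in [14]. Here the smoothing function moves with the linear dynamics, so that the quantum correction reduces to a small force on the band alone. Causality then prevents the errors from accumulating.

Sect. 2 gives the model and the result. Sect. 3 eliminates the reservoir and Sect. 4 constructs the trajectories. Sects. 5 and 6 prove the two error bounds, and Sect. 7 applies them to the growth equation of [2].

## 2. The condensate band and its reservoir

### 2.1. The Hamiltonian

We set $\hbar=1$, measure energies from the chemical potential in a fixed unit characteristic of the band, and put $\varepsilon=1/k_BT$. The band is spanned by $M$ bounded orthonormal trap eigenfunctions $e_k(\mathbf x)$, in any dimension. The contact interaction is $u=\varepsilon g$, with $g>0$ fixed. This is the classical field limit [15], in which occupations are of order $1/\varepsilon$.

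We use the rescaled annihilation operators $\phi_k=\sqrt\varepsilon\,a_k$, and write $N=\phi^\dagger\phi$. The energy of the band divided by $k_BT$ is the normally ordered form $K(\phi)$ of

$$K(\alpha)=\alpha^\dagger h\alpha+\frac g2\int\Big|\sum_k\alpha_ke_k(\mathbf x)\Big|^4d\mathbf x,\qquad F(\alpha)\equiv\frac{\partial K}{\partial\alpha^*}.\tag{1}$$

Here $h$ is any Hermitian matrix, and $F$ is the projected Gross–Pitaevskii operator. Since $M$ is finite and $\mathrm{Re}\,\alpha^\dagger F\ge c|\alpha|^4-C$,

$$K(\alpha)\ge c|\alpha|^4-C,\qquad |F(\alpha)|\ge c|\alpha|^3-C.\tag{2}$$

In [2] growth comes from a coupling $\phi^\dagger Z_3+\mathrm{h.c.}$, and the cloud operator $Z_3$ enters only through its two-point functions. We replace it by a Gaussian field. Let $\gamma(x)$ be a Schwartz function whose values are nonnegative $M\times M$ matrices. Take frequencies $\omega_n=(n+\frac12)\Delta$ with $|n|\le\Delta^{-2}$, and $M$-component operators $b_n$ with $[b_{nk},b_{nl}^\dagger]=\varepsilon\,\mathrm{sgn}(\omega_n)\delta_{kl}$. At negative frequency $b_n$ thus creates a hole. The total energy divided by $k_BT$ is

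$$H=K(\phi)+\sum_n|\omega_n|:\!(b_n-c_n\phi)^\dagger(b_n-c_n\phi)\!:\,,\qquad c_n^2=\frac{\Delta\,\gamma(\varepsilon\omega_n)}{\pi|\omega_n|},\tag{3}$$

with $c_n\ge0$, and the evolution is $e^{-iHt/\varepsilon}$. Completing the square absorbs the static level shift into $h$. We write $H_R=\sum_n|\omega_n|:\!b_n^\dagger b_n\!:$ for the free reservoir.

As $\Delta\to0$, the thermal correlations of the coupling operator give the gain and loss rates

$$G^{(+)}(\omega)=\frac{\omega\,\gamma(\varepsilon\omega)}{e^{\varepsilon\omega}-1},\qquad G^{(-)}(\omega)=e^{\varepsilon\omega}G^{(+)}(\omega),\tag{4}$$

which obey the detailed balance relation of [2]. Because $\gamma$ is a matrix, position-dependent damping is included.

Initially the band is in a coherent state $|\alpha_0\rangle$, with $\phi|\alpha_0\rangle=\alpha_0|\alpha_0\rangle$. The reservoir is in its thermal state, displaced so that $\langle b_n\rangle=c_n\alpha_0$. For $\alpha_0=0$ this is an empty band and an undisturbed reservoir. Mixtures over $\alpha_0$ follow by linearity.

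### 2.2. Conditions on the reservoir

Define

$$m_1(\tau)=\frac1\pi\int\gamma(x)e^{-ix\tau}dx,\qquad\Lambda(x)=\int_0^\infty m_1(\tau)e^{ix\tau}d\tau-i.\tag{5}$$

For real $x$ the Hermitian part of $\Lambda(x)$ is $\gamma(x)$. We make two assumptions:

i) The matrix $\gamma\equiv\gamma(0)$ is positive definite.

ii) $\Lambda(x)$ is invertible for every real $x$.

The second excludes undamped modes at thermal frequencies. It is automatic if $\gamma(x)>0$ for all $x$, however strong the coupling. We write

$$\Lambda\equiv\Lambda(0)=\gamma-i(1+\chi),\qquad\chi=\frac1\pi\,\mathrm P\!\!\int\frac{\gamma(x)}{x}\,dx.$$

### 2.3. Final form of the stochastic equation

Let $W$ be a complex Wiener process with $dW\,dW^\dagger=\mathbb 1\,dt$, and let $\psi_t$ solve

$$\big[i(1+\chi)-\gamma\big]\,d\psi=F(\psi)\,dt+\sqrt{2\gamma}\,dW,\qquad\psi_0=\alpha_0.\tag{6}$$

Let $\rho_t$ be the exact reduced density operator of the band, and $Q_t(\alpha)=\langle\alpha|\rho_t|\alpha\rangle/(\pi\varepsilon)^M$ its Husimi function.

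**Theorem.** *Fix $r_0>0$ and $0<\theta<1/2$. There is a constant $C$ such that the following holds for all sufficiently small $\varepsilon$, all $t_*<\infty$, all $\Delta<\Delta_0(\varepsilon,t_*)$ and all $|\alpha_0|\le r_0$.*

*i) If $|A|\le1$ and $A$ has Lipschitz constant at most 1, then*

$$\Big|\int A\,Q_t\,d^{2M}\alpha-\mathbb E\,A(\psi_t)\Big|\le C\varepsilon^\theta,\qquad0\le t\le t_*.\tag{7}$$

*ii) In trace norm,*

$$\big\|\rho_t-\mathbb E\,|\psi_t\rangle\langle\psi_t|\big\|_{\rm tr}\le C\varepsilon^{\theta/7},\qquad1\le t\le t_*.\tag{8}$$

*The constant $C$ does not depend on $\varepsilon$, $\Delta$ or $t_*$.*

The reservoir is thus made large first, as it must be to exclude recurrences, and the bounds then hold at all times. The exponent in (7) cannot exceed $1/2$, as $A=\min(1,|\alpha-\alpha_0|)$ shows at $t=0$.

Below, constants are independent of $\varepsilon,\Delta,t_*$. We put $L=\log(1/\varepsilon)$, and $X\lesssim Y$ means $X\le CL^CY$. For a random variable, $\|X\|_p=(\mathbb E|X|^p)^{1/p}$. Convolutions in time run over $[0,t]$.

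The quartic term of $H$ conserves the total number of quanta, and the rest is quadratic. The evolution therefore keeps all moments of that number finite, which justifies the differentiations below.

## 3. Elimination of the reservoir

### 3.1. A bound on the particle number

We first show that, at all times,

$$\langle N^2\rangle_t\le CL.\tag{9}$$

The partial Berezin–Lieb inequality [16] states that if $H'=\int|\alpha\rangle\langle\alpha|\otimes H'(\alpha)\,d^{2M}\alpha/(\pi\varepsilon)^M$, then

$$\mathrm{Tr}\,e^{-H'}\le\int\mathrm{Tr}_R\,e^{-H'(\alpha)}\,\frac{d^{2M}\alpha}{(\pi\varepsilon)^M}.$$

Take $H'=H-c'N^2$ with $c'>0$ small. Antinormal ordering shows that $H'(\alpha)$ is a displaced copy of $H_R$ plus the number

$$K(\alpha)-c'|\alpha|^4+O\big(\varepsilon(1+|\alpha|^2)\big)-\varepsilon\,\mathrm{Tr}\sum_n|\omega_n|c_n^2.$$

The last term is bounded, since it tends to $\pi^{-1}\int\mathrm{Tr}\,\gamma(x)dx$. By (2), $\mathrm{Tr}\,e^{-H'}\le C\varepsilon^{-M}\mathrm{Tr}\,e^{-H_R}$.

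The energy and the entropy $S$ of the whole system are conserved, so

$$\langle H\rangle_t-S=K(\alpha_0)-\log\mathrm{Tr}\,e^{-H_R}.$$

The Gibbs variational principle gives $\langle H'\rangle_t-S\ge-\log\mathrm{Tr}\,e^{-H'}$. Subtracting, we find $c'\langle N^2\rangle_t\le K(\alpha_0)+ML+C$, which is (9).

### 3.2. Thermal fluctuations as a classical force

The thermal state is a Gaussian mixture of coherent states, with amplitudes $d_n$ of covariance $\varepsilon/(e^{\varepsilon|\omega_n|}-1)$. Displacing $b_n$ by $d_ne^{-i\omega_nt}$ leaves the band untouched, and turns these amplitudes into the force

$$\xi(t)=-\sum_n|\omega_n|c_nd_ne^{-i\omega_nt}.$$

Its covariance is a Riemann sum for $\int\Gamma(\varepsilon\omega)e^{-i\omega(t-t')}d\omega/2\pi$, with spectral density

$$\Gamma(x)=\frac{2\gamma(x)|x|}{e^{|x|}-1}.\tag{10}$$

For any continuous force $f$, let $\Psi^f_t$ evolve under $H+\phi^\dagger f+f^\dagger\phi$ from the coherent state with amplitudes $z_0=(\alpha_0,\{c_n\alpha_0\})$. Then, exactly,

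$$\rho_t=\mathbb E\,\mathrm{Tr}_R|\Psi_t^\xi\rangle\langle\Psi_t^\xi|,$$

and (9) gives $\mathbb E\|(1+N)\Psi_t^\xi\|^2\lesssim1$. Duhamel's formula gives

$$\|\Psi_t^f-\Psi_t^{f'}\|\le\frac C\varepsilon\int_0^t|f-f'|\;\|(1+N)^{1/2}\Psi^f_{t'}\|\,dt'.\tag{11}$$

### 3.3. Linear response

Let $H_0$ be (3) with $K(\phi)$ replaced by $\phi^\dagger\phi$. With a force $f$, its classical equations are

$$i\dot y=y+f-\sum_n|\omega_n|c_n(\beta_n-c_ny),\qquad i\dot\beta_n=\omega_n(\beta_n-c_ny).\tag{12}$$

Solving for $\beta_n-c_ny$, we obtain

$$i\dot y-m*\dot y-y=f-\sum_n|\omega_n|c_n\big(\beta_n(0)-c_ny(0)\big)e^{-i\omega_nt},\tag{13}$$

where $m(t)=\sum_n|\omega_n|c_n^2e^{-i\omega_nt}$. Write the solution with zero initial data as $y=R*f$.

As $\Delta\to0$, $m(t)\to\varepsilon^{-1}m_1(t/\varepsilon)$ uniformly on bounded intervals. Since (13) is a Volterra equation, $R$ converges in the same sense. Noise covariances also converge. Estimates for the continuum therefore hold on $[0,t_*]$ once $\Delta$ is small.

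The response without memory is $R_0(t)=-\Lambda^{-1}e^{-\Lambda^{-1}t}$. It decays exponentially, because $\Lambda^{-1}$ has positive definite Hermitian part. The Appendix shows that $R_1=R-R_0$ satisfies the first two of the bounds

$$\|R_1\|_{L^1}\lesssim\varepsilon,\quad\|R_1\|_{L^2}^2\le C\varepsilon,\quad\|m\|_{L^1}\le C,\quad\|m\|_{L^2}^2\le C/\varepsilon.\tag{14}$$

The last two follow by scaling.

Suppose that a stationary noise $\mathfrak n$ has spectral density at most $C\min(1,\eta+\varepsilon|\omega|)$, where $\varepsilon\le\eta\le1$. The Fourier transform of $R_0\mathbf 1_{[0,t]}$ is bounded by $C/(1+|\omega|)$, so

$$\mathbb E|(R*\mathfrak n)(t)|^2\le C\|R_1\|_{L^2}^2+C\int\frac{\min(1,\eta+\varepsilon|\omega|)}{1+\omega^2}\,d\omega\lesssim\eta.\tag{15}$$

Now let $w_t$ be the band component of the unforced solution of (12), for independent centred Gaussian initial amplitudes of variance $\varepsilon$. By (13),

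$$w=w_0+R*(w_0+mw_0+\mathfrak n),$$

where $\mathfrak n$ has spectral density $2\varepsilon|\omega|\gamma(\varepsilon\omega)$. By (14), $R*1$ and $R*m$ are bounded, so (15) gives $\mathbb E|w_t|^2\lesssim\varepsilon$.

Put $\Omega_t=e^{-iH_0t/\varepsilon}|0\rangle$. The Wigner function of this Gaussian state follows the same linear flow, with half the initial variance. Hence

$$\langle\Omega_t,(\phi^\dagger\phi+\phi\phi^\dagger)\Omega_t\rangle=\mathbb E|w_t|^2\lesssim\varepsilon.\tag{16}$$

## 4. Equivalent phase-space treatment

### 4.1. The quantum current

Let $D(z)$ displace all the modes by $z=(\alpha,\{\beta_n\})$, and define

$$T[\Omega,\Psi](z)=\langle D(z)\Omega,\Psi\rangle.$$

We integrate with weight $1/\pi\varepsilon$ for each complex coordinate. Moyal's identity is then $\|T[\Omega,\Psi]\|_{L^2}=\|\Omega\|\|\Psi\|$. For fixed $\xi$, our probability density is

$$q_t^\xi=\big|T[\Omega_t,\Psi_t^\xi]\big|^2.$$

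Commuting $\phi_k$ through $D(z)$ gives

$$\alpha_kT[\Omega,\Psi]=T[\Omega,\phi_k\Psi]-T[\phi_k^\dagger\Omega,\Psi],\tag{17}$$

and likewise for $\alpha_k^*$, with $\phi_k$ and $\phi_k^\dagger$ exchanged.

Let $O$ be a monomial of degree $1\le j\le3$ in $\phi,\phi^\dagger$, and let $o(\alpha)$ be the same monomial in $\alpha,\alpha^*$. Iterating (17) expresses $oT[\Omega_t,\Psi]$ as $T[\Omega_t,O\Psi]$ plus terms in which at least one operator acts on $\Omega_t$. By Wick's theorem and (16), each such operator costs a factor $\lesssim\sqrt\varepsilon$. Thus

$$\big\|T[\Omega_t,O\Psi]-o\,T[\Omega_t,\Psi]\big\|_{L^2}\lesssim\sqrt\varepsilon\,\|(1+N)^{(j-1)/2}\Psi\|.\tag{18}$$

In particular, $\int|\alpha|^4q_t^\xi\lesssim\|(1+N)\Psi^\xi_t\|^2$.

Because $\Omega_t$ evolves under $H_0$, that part of the Hamiltonian transports $q_t^\xi$ exactly by the unforced flow (12). The rest is $U+\phi^\dagger\xi+\xi^\dagger\phi$, where $U=K(\phi)-\phi^\dagger\phi$. With $\varrho=|\Psi\rangle\langle\Psi|$ and $|z\rangle=D(z)\Omega_t$, we apply to each of its monomials the identities

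$$[X_1\cdots X_n,\varrho]=\sum_j[X_j,\,X_{j+1}\cdots X_n\,\varrho\,X_1\cdots X_{j-1}],$$

$$\langle z|[\phi_k^\dagger,X]|z\rangle=-\varepsilon\,\partial_{\alpha_k}\langle z|X|z\rangle,$$

together with the conjugate of the second. The contribution to $\partial_tq_t^\xi$ is then $-\sum_k\partial_{\alpha_k}J_k+\mathrm{c.c.}$ Here $iJ_k$ is a sum of terms

$$T[\Omega_t,O_1\Psi]\;T[\Omega_t,O_2^\dagger\Psi]^*,\qquad\deg O_1+\deg O_2\le3.$$

Replacing each term by $o_1o_2q_t^\xi$ gives the classical current. We make the replacement one factor at a time, using (18) and the Cauchy–Schwarz inequality. Whenever a factor is changed, the other has degree at most two. Hence

$$iJ=\big(F(\alpha)-\alpha+\xi+v\big)q_t^\xi,\qquad\int|v|\,q_t^\xi\lesssim\sqrt\varepsilon\,\|(1+N)\Psi_t^\xi\|^2.\tag{19}$$

This defines $v$ almost everywhere, since $T[\Omega_t,\Psi]$ is a nonzero real analytic function.

### 4.2. Exact trajectories

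We use the superposition principle ([17], Theorem 3.4). Suppose a weakly continuous family of probability measures $\mu_t$ solves $\partial_t\mu+\nabla\cdot(V\mu)=0$, with $\int_0^{t_*}\!\int|V|(1+|z|)^{-1}d\mu_t\,dt<\infty$. Then there is a random solution of $\dot z=V(t,z)$ whose law at each time is $\mu_t$.

We apply this with the $d_n$ included as constant coordinates. Integrability follows from (9), (18) and (19). We obtain a process $z_t$ whose law, given $\xi$, is $q_t^\xi$. Initially it is $z_0$ plus Gaussian noise of variance $\varepsilon$, and it solves (12) with force $\xi+f$, where

$$f_t=F(\alpha_t)-\alpha_t+v_t.$$

By (13), its band component satisfies

$$\alpha_t=\alpha_0+\big(R*(\alpha_0+f+\xi)\big)(t)+w_t.\tag{20}$$

Here and below $\alpha_0$ denotes the prescribed amplitude. Uniformly in time,

$$\mathbb E|\alpha_t|^4\lesssim1,\qquad\mathbb E|v_t|\lesssim\sqrt\varepsilon.\tag{21}$$

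The law of $\alpha_t$ and the function $Q_t$ are both convolutions of the Wigner function of $\rho_t$ with centred Gaussians, of variance $\lesssim\varepsilon$ by (16). Convolving each with the other's Gaussian makes them equal. Their averages of a Lipschitz function therefore differ by $\lesssim\sqrt\varepsilon$, and it suffices to prove (7) for $\alpha_t$.

### 4.3. The white noise limit

The spectrum (10) has a kink at zero, and so a long memory. We separate off a smooth part.

Choose $\nu>0$ with $(1-\nu)/2>\theta$, and put $\eta=\varepsilon^{1-\nu}$. Since $\Gamma$ is Lipschitz and $\Gamma(0)=2\gamma>0$, we have $\Gamma(x)\ge2\gamma e^{-2C_0|x|}$ on some interval $|x|\le x_0\le1$. Let $0\le\vartheta\le1$ be smooth, even, supported in that interval and equal to 1 near zero. Define a kernel $\kappa$ by its Fourier transform,

$$\hat\kappa(\omega)=\vartheta(\varepsilon\omega)\exp\big(-C_0\sqrt{\eta^2+\varepsilon^2\omega^2}\big).$$

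The continuum noise can then be written as

$$\xi_\infty(t)=\sqrt{2\gamma}\int_{-\infty}^\infty\kappa(t-t')\,dW_{t'}+\xi_2(t),\tag{22}$$

where $\xi_2$ is independent of $W$ and has spectral density $\Gamma(\varepsilon\omega)-2\gamma\hat\kappa^2\ge0$. Both this density and $(1-\hat\kappa)^2$ are at most $C\min(1,\eta+\varepsilon|\omega|)$.

By building $\xi$ and $\xi_\infty$ from the same white noise in frequency, we arrange that $\sup_{t\le t_*}\|\xi(t)-\xi_\infty(t)\|_2\to0$ as $\Delta\to0$. Given the $d_n$, we take the trajectory to be independent of $(W,\xi_2)$.

Now define

$$Y_t=\alpha_0+\int_0^tR_0(t-t')\big[(\alpha_0+f_{t'})\,dt'+\sqrt{2\gamma}\,dW_{t'}\big],\qquad\zeta=\alpha-Y.\tag{23}$$

By (20),

$$\zeta=\zeta_1+\big[R*\xi-R_0*\sqrt{2\gamma}\,\dot W\big]+w,\qquad\zeta_1=R_1*(\alpha_0+f).$$

By (14), (15) and (22), the last two terms have mean square $\lesssim\eta$. We estimate $\zeta_1$ in two ways.

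i) Put $y=R*(\alpha_0+f)=\alpha-\alpha_0-R*\xi-w$. By (21) and the Gaussian estimates, $\|y_t\|_4\lesssim1$. Using (13) and integrating by parts, we get

$$R_0*(\alpha_0+f)=R_0(0)(iy-m*y)+\dot R_0*(iy-m*y)-R_0*y.$$

Minkowski's inequality and (14) then give $\|\zeta_1(t)\|_4\lesssim1$ and $\|Y_t\|_4\lesssim1$.

ii) Write $\zeta_1=\zeta'+\zeta''$, with $\zeta''=R_1*v$. By (14) and (21), $\|\zeta'\|_{4/3}\lesssim\varepsilon$ and $\|\zeta''\|_1\lesssim\varepsilon^{3/2}$.

Since $|\zeta_1|\le2\max(|\zeta'|,|\zeta''|)$, Hölder's inequality gives

$$\mathbb E|\zeta_1|^2\le2\|\zeta'\|_{4/3}\|\zeta_1\|_4+2\|\zeta''\|_1^{2/3}\|\zeta_1\|_4^{4/3}\lesssim\varepsilon.$$

Therefore

$$\|\zeta_t\|_2\lesssim\sqrt\eta.\tag{24}$$

Finally, differentiating (23), we find

$$-\Lambda\,dY=\big(F(Y)+\mathcal E\big)\,dt+\sqrt{2\gamma}\,dW,\qquad\mathbb E|\mathcal E_t|\lesssim\sqrt\eta,\tag{25}$$

with $\mathcal E=F(\alpha)-F(Y)-\zeta+v$. The bound follows from (21), (24) and $|F(\alpha)-F(Y)|\le C(1+|\alpha|^2+|Y|^2)|\zeta|$.

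Thus $Y$ obeys (6) with a small extra force. This force may depend on future values of $W$, so we use (25) only path by path.

## 5. Validity for all times

### 5.1. Properties of the stochastic equation

Let $P_\tau$ be the transition semigroup of (6). Let $\|A\|_*$ be the smallest number for which

$$|A(x)|\le\|A\|_*,\qquad|A(x)-A(y)|\le\|A\|_*(1+|x|^2)|x-y|.$$

The Appendix proves the following.

i) Suppose $Y$ solves the equation in (25) on an interval which starts at $t_0$ and has length at most 3, with $\int|\mathcal E|\le1$ there. Let $\Theta$ be one plus the $1/3$-Hölder seminorm of $W$ on that interval. Then

$$|Y_t|\le C\Theta^{3/5}+C\min\big(|Y_{t_0}|,(t-t_0)^{-1/2}\big).\tag{26}$$

ii) The measure proportional to $e^{-K}$ is stationary. If $\bar A$ is the average of $A$ in this measure, then for some $\lambda>0$,

$$\|P_\tau A-\bar A\|_*\le Ce^{-\lambda\tau}\sup|A|,\qquad\tau\ge1.\tag{27}$$

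iii) The density $p_t$ of $\psi_t$ satisfies

$$\|p_t(\cdot-y)-p_t\|_{L^1}\le C|y|,\qquad t\ge1.\tag{28}$$

### 5.2. Comparison over a finite interval

For $s\ge1$, let $X^s$ solve (6) from the value $\alpha_s$ at time $s$, with the same $W$. On $[s-1,s+2]$, consider the event

$$\Theta\le C\sqrt L,\qquad\int|\mathcal E|\le1,\qquad|\zeta_s|\le1.$$

By the Gaussian tail of $\Theta$, and by (24) and (25), its complement has probability $\lesssim\sqrt\eta$.

On this event (26) bounds both $Y$ and $X^s$ by $CL^{3/10}$ on $[s,s+2]$. Gronwall's inequality gives

$$|X^s_t-Y_t|\le e^{CL^{3/5}}\Big(|\zeta_s|+\int|\mathcal E|\Big).$$

The exponential grows more slowly than any power of $1/\varepsilon$. By the choice of $\nu$,

$$\mathbb E\,|A(X_t^s)-A(\alpha_t)|\le C\varepsilon^\theta\|A\|_*,\qquad s\le t\le s+2.\tag{29}$$

The same argument compares $\alpha_t$ with $\psi_t$ for $0\le t\le3$, since $Y_0=\psi_0$.

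### 5.3. Causality

To use (27) we need $\alpha_s$ to be almost independent of the future noise. Let $\xi'$ be (22) with the integral restricted to $t'\le s+1$.

Each derivative of $\hat\kappa$ costs a factor $\varepsilon/\eta=\varepsilon^\nu$, and its support has length at most $2/\varepsilon$. Hence $|\kappa(t)|\le C_n\varepsilon^{\nu n-1}|t|^{-n}$. Choosing $\nu n\ge3$, we obtain

$$\int_0^s\|\xi_\infty(t)-\xi'(t)\|_2\,dt\le C\varepsilon^2$$

uniformly in $s$. For small $\Delta$, (9) and (11) now give $\mathbb E\|\Psi_s^\xi-\Psi_s^{\xi'}\|\lesssim\varepsilon$. By Moyal's identity,

$$\mathbb E\|q_s^\xi-q_s^{\xi'}\|_{L^1}\lesssim\varepsilon.$$

Given all the noises, $\alpha_s$ is distributed as the band marginal of $q_s^\xi$. We may therefore draw it from $q_s^{\xi'}$ instead, at a cost $\lesssim\varepsilon$. After this replacement, $X^s_{s+1}$ is independent of the increments of $W$ after $s+1$. Consequently

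$$\big|\mathbb E\,A(X^s_{s+2})-\mathbb E\,(P_1A)(X^s_{s+1})\big|\lesssim\varepsilon\sup|A|.$$

Applying (29) to both terms, and noting that $\|P_1A\|_*\le C\sup|A|$, we get

$$\big|\mathbb E\,A(\alpha_{s+2})-\mathbb E\,(P_1A)(\alpha_{s+1})\big|\le C\varepsilon^\theta\|A\|_*.\tag{30}$$

### 5.4. Summation of the errors

For $t>3$ write $t=t_0+n$, with $2<t_0\le3$ and $n$ an integer. Put $t_j=t_0+j$ and $A_j=P_{t-t_j}A-\bar A$. Then

$$\begin{aligned}\mathbb E\,A(\alpha_t)-\mathbb E\,A(\psi_t)={}&\mathbb E\,A_0(\alpha_{t_0})-\mathbb E\,A_0(\psi_{t_0})\\&+\sum_{j=0}^{n-1}\big[\mathbb E\,A_{j+1}(\alpha_{t_{j+1}})-\mathbb E\,(P_1A_{j+1})(\alpha_{t_j})\big].\end{aligned}$$

The first line is bounded by Sect. 5.2, and the terms of the sum by (30). Since $\|A_j\|_*\le Ce^{-\lambda(n-j)}$, the total is at most $C\varepsilon^\theta$. This proves (7).

## 6. The density operator

Equation (7) does not resolve structure on the quantum scale $\sqrt\varepsilon$. To prove (8) we show that there is little such structure: $\rho_t$ is almost unchanged by displacements much larger than $\sqrt\varepsilon$.

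### 6.1. Displacement by a shift of the noise

Fix $t\ge1$ and put $\delta=\varepsilon^{5/7}$. For $a\in\mathbb C^M$ with $|a|\le\sqrt\delta$, consider the force

$$f_a(t')=\sum_n\frac\Delta{2\pi}\,\vartheta(\delta\omega_n)\,e^{-i\omega_n(t'-t)}a.$$

As $\Delta\to0$ it tends to $\delta^{-1}j((t'-t)/\delta)\,a$, where $j$ is an even Schwartz function of integral one.

The Fourier amplitudes of $\xi$ are independent, with covariance $\Delta\Gamma(\varepsilon\omega_n)/2\pi$, and $\Gamma\ge\gamma$ at the frequencies present in $f_a$. The shift $\xi\to\xi+f_a$ thus has squared Cameron–Martin norm at most $C|a|^2/\delta$. Its likelihood ratio $\Xi$ obeys

$$\mathbb E\,\Xi^4\le C,\qquad\mathbb E|\Xi-1|\le C|a|/\sqrt\delta.$$

It follows that the shift changes $\rho_t$ by at most $C|a|/\sqrt\delta$ in trace norm. By Hölder's inequality and (9), it also follows that $\mathbb E\|(1+N)^{3/4}\Psi^{\xi+f_a}_{t'}\|^2\lesssim1$.

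Let $z_a(t')$ solve (12) with force $f_a$ and zero initial data. Its band component is $y=R*f_a$. Using $R=R_0+R_1$ and (14), we find

$$\big|y_t+\tfrac12\Lambda^{-1}a\big|\lesssim\Big(\delta+\frac\varepsilon\delta\Big)|a|,\qquad\sup_{[0,t]}|y|\le C|a|,\qquad\int_0^t|y|\,dt'\lesssim\delta|a|.\tag{31}$$

In particular the linear map $a\mapsto y_t$ has a bounded inverse.

Up to a phase, $D(z_a)\Psi^\xi$ obeys the same Schrödinger equation as $\Psi^{\xi+f_a}$, except that $U(\phi)$ is replaced by $U(\phi-y)$. The difference is a cubic polynomial with coefficients $O(|y|)$. The overlap of the two vectors therefore changes at a rate at most

$$\frac{C|y|}\varepsilon\,\|(1+N)^{3/4}\Psi^\xi\|\,\|(1+N)^{3/4}\Psi^{\xi+f_a}\|.$$

The vectors agree initially. By (31), the modulus of their overlap at time $t$ falls short of 1 by $\lesssim\delta|a|/\varepsilon$ on average. The trace distance between pure states is at most a constant times the square root of this deficit.

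Tracing out the reservoir, we obtain, for a displacement $D(y)$ of the band,

$$\|D(y)\rho_tD(y)^\dagger-\rho_t\|_{\rm tr}\lesssim\Big(\frac{\delta|y|}\varepsilon\Big)^{1/2}+\frac{|y|}{\sqrt\delta}.\tag{32}$$

When $|y|\ge c\sqrt\delta$ this bound is trivial, so it holds for all $y$.

### 6.2. Comparison of the P-functions

Put $\ell=\varepsilon^{3/7}$. Let $\tilde\rho$ be the average of $D(y)\rho_tD(y)^\dagger$ over Gaussian $y$ of covariance $\ell^2$. By (32),

$$\|\tilde\rho-\rho_t\|_{\rm tr}\lesssim\varepsilon^{1/14}.$$

The P-function of $\tilde\rho$ is $Q_t*\mathcal G$, where $\mathcal G$ is the Gaussian of covariance $\ell^2-\varepsilon$ and the convolution is in phase space. Convolving a function bounded by 1 with $\mathcal G$ gives a function with Lipschitz constant at most $C/\ell$. We use (7) with exponent $\theta'=(3+\theta)/7<1/2$, and then (28):

$$\big\|\tilde\rho-\mathbb E\,|\psi_t\rangle\langle\psi_t|\big\|_{\rm tr}\le\|Q_t*\mathcal G-p_t\|_{L^1}\le C\varepsilon^{\theta'}/\ell+C\ell\le C\varepsilon^{\theta/7}.$$

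This proves (8).

## 7. Application to the phenomenological growth equation

Take $\gamma(x)$ to be a scalar, and return to physical units. With $\mathcal P$ the projector onto the band, (6) becomes

$$\big[i(1+\chi)-\gamma\big]\hbar\frac{\partial\psi}{\partial t}=\mathcal P\Big\{\Big(-\frac{\hbar^2\nabla^2}{2m}+V+u|\psi|^2-\mu\Big)\psi+\xi\Big\}.\tag{33}$$

Here $\xi$ is white noise of strength $2\hbar\gamma k_BT$, and (4) gives $\gamma=\hbar G^{(+)}(0)/k_BT$. Notice that:

i) If the noise and $\chi$ are omitted, (33) is the projected growth equation of [2], written in the frame rotating at frequency $\mu/\hbar$. In [2] the term $\gamma\,\partial_t\psi$ came from local energy conservation, and the damping was claimed only to lowest order. Here that term is correct to all orders in $\gamma$.

ii) The coefficient $\chi$ comes from the principal value integral neglected in [3]. It is of first order in the reservoir rates, like $\gamma$. A complex coefficient of this kind is familiar in time-dependent Ginzburg–Landau theory [18].

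iii) If $1+\chi>0$, then (33) is the usual projected equation with damping $\gamma/(1+\chi)$, with time rescaled by the factor $(1+\chi)/[(1+\chi)^2+\gamma^2]$.

iv) The band may start empty. No assumption of large initial occupation is needed.

v) Equations (8) and (27) show that the exact quantum evolution thermalizes the band. For $t\ge1$,

$$\left\|\rho_t-\frac{\int e^{-K(\alpha)}|\alpha\rangle\langle\alpha|\,d^{2M}\alpha}{\int e^{-K(\alpha)}\,d^{2M}\alpha}\right\|_{\rm tr}\le C\big(e^{-\lambda t}+\varepsilon^{\theta/7}\big),$$

with $\lambda$ independent of $\varepsilon$.

## 8. Conclusion

We have addressed two questions about the stochastic Gross–Pitaevskii equation.

a) *What does its solution represent?* After unit time, and to the accuracy (8), the band is a mixture of coherent states whose amplitudes obey (6). The equation therefore predicts the outcome probabilities of every measurement made on the band at one time.

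b) *Which approximations does it need?* For a Gaussian reservoir, the classical field limit alone suffices. The Markov form and the neglect of quantum corrections both follow from that limit, at any damping strength allowed by Sect. 2.2 and with errors that do not grow in time.

Three limitations remain. The reservoir is Gaussian, with rates that fall off far above $k_BT$, and it does not include number-conserving scattering. The constants depend on $M$, so the cutoff is held fixed. Finally, we do not claim that the exponent in (8) is optimal.

## Appendix: the response function and the classical equation

### The response function

In the continuum, the Fourier–Laplace transform of (13) gives

$$\hat R(\omega)=\big(i\omega\Lambda(\varepsilon\omega)-1\big)^{-1},\qquad\hat R_0(\omega)=(i\omega\Lambda-1)^{-1}.$$

On the closed upper half-plane, (5) gives $\Lambda(x)\to-i$ at infinity and $|\Lambda'(x)|\le C/(1+|x|)$. In the open half-plane the Hermitian part of $\Lambda(x)$ is the Poisson integral of $\gamma(x)$, which is positive definite. With assumption ii), $\Lambda(x)^{-1}$ is therefore bounded on the closed half-plane.

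This gives $|\hat R|\le C/(1+|\omega|)$ for large $|\omega|$. For bounded $\omega$ the same estimate follows from $\Lambda(\varepsilon\omega)\to\Lambda$. Indeed $i\omega\Lambda-1$ is invertible on the closed half-plane, because $\Lambda+i/\omega$ has positive definite Hermitian part for $\omega\ne0$. By the Paley–Wiener theorem, $R\in L^2$ and its Fourier transform is $\hat R$.

For real $\omega$ we have $|\hat R'|+|\hat R_0'|\le C(1+|\omega|)^{-2}$, and

$$\hat R_1=\hat R\;i\omega\big(\Lambda-\Lambda(\varepsilon\omega)\big)\,\hat R_0.$$

Since $|\Lambda-\Lambda(x)|+|x\Lambda'(x)|\le C\min(|x|,1)$,

$$|\hat R_1|+(1+|\omega|)|\hat R_1'|\le C\min(\varepsilon,|\omega|^{-1}).$$

Plancherel's theorem gives the $L^2$ bound in (14). For the $L^1$ bound, split $\hat R_1$ smoothly into pieces supported where $1+|\omega|\sim2^j$. By the inequality $\|f\|_{L^1}^2\le C\|\hat f\|_{L^2}\|\hat f'\|_{L^2}$, each piece contributes at most $C\min(\varepsilon,2^{-j})$. The sum is at most $C\varepsilon L$.

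### Bounds on trajectories

The arguments here follow the standard pattern of pathwise bounds and Doeblin's condition; compare [19].

Put $B=-\Lambda^{-1}\sqrt{2\gamma}\,W$. Let $\tilde B$ be its piecewise linear interpolation with mesh of order $\Theta^{-6/5}$. Then $|B-\tilde B|\le C\Theta^{3/5}$ and $|d\tilde B/dt|\le C\Theta^{9/5}$. The path

$$X=Y-(B-\tilde B)+\Lambda^{-1}\int_{t_0}^t\mathcal E\,dt'$$

satisfies $|X-Y|\le C\Theta^{3/5}$ and $\dot X=-\Lambda^{-1}F(Y)+d\tilde B/dt$. Hence

$$\frac d{dt}K(X)\le-c|F(X)|^2+C|F(X)|\big(|X|^2\Theta^{3/5}+\Theta^{9/5}\big).$$

By (2), the right side is at most $-cK(X)^{3/2}$ whenever $|X|$ exceeds a sufficiently large multiple of $\Theta^{3/5}$. Comparison with this differential equation gives (26). It also gives global existence for (6), and bounded moments of $\psi_t$.

### Mixing and translations

The noise covariance of $\psi$ is $\Lambda^{-1}+(\Lambda^{-1})^\dagger$ and its drift is $-\Lambda^{-1}\partial K/\partial\alpha^*$. Substitution in the Fokker–Planck equation shows that $e^{-K}$ is stationary.

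Let $X$ solve (6) from $x$. The path $X_\tau+(1-\tau)(y-x)$ starts at $y$ and ends at $X_1$. It solves (6) with an additional adapted drift of size at most $C|x-y|(1+|X_\tau|+|x-y|)^2$. By Girsanov's theorem and (26), the relative entropy of $P_1(x,\cdot)$ with respect to $P_1(y,\cdot)$ is at most

$$I=C|x-y|^2(1+|x|+|y|)^4.$$

Pinsker's inequality gives $\|P_1A\|_*\le C\sup|A|$. The Bretagnolle–Huber inequality shows that the two laws have overlap at least $\frac12e^{-I}$.

By (26), every initial point enters a fixed ball at time 1 with probability at least $1/2$. The overlap of $P_2(x,\cdot)$ and $P_2(y,\cdot)$ is therefore bounded below, uniformly in $x$ and $y$. Iteration gives $\sup|P_\tau A-\bar A|\le Ce^{-\lambda\tau}\sup|A|$, and one further application of $P_1$ gives (27).

For (28) with $|y|\le1$, apply the same entropy argument to the path $\psi_\tau+(\tau-t+1)_+\,y$ on $[0,t]$. For $|y|>1$ the bound is trivial.
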